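\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\CB}{C_B}
\DeclareMathOperator{\diver}{div}

\title{An elementary proof of rigidity and stability\\
for the Bogovski\u{\i} constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Wheeler's theorem that only balls
minimise the Bogovski\u{\i} constant, with the same stability estimates.
It uses no torsion function, symmetrisation or spectral theory.
\end{abstract}

\section{Introduction}

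The Bogovski\u{\i} constant measures the energy needed to produce a given
divergence with zero boundary values. In the plane it is tied to the
inequalities of Friedrichs and Korn by the work of Horgan and
Payne~\cite{HP} and of Costabel and Dauge~\cite{CD}. Gazzola, Grunau and
Sperone~\cite{GGS} showed that balls minimise it in every dimension, and
asked whether other domains do. Wheeler~\cite{W} proved that none does, and
bounded the distance to a ball by the excess of the constant.

For a bounded connected Lipschitz domain $\Omega\subset\R^n$, $n\geq2$, the
constant is
\[
 \CB(\Omega)=
 \sup_{0\ne f\in L^2_0(\Omega)}\;
 \inf_{\substack{v\in H^1_0(\Omega;\R^n)\\\diver v=f}}
 \frac{\int_\Omega|\nabla v|^2}{\int_\Omega f^2},
\]
where $L^2_0$ consists of the $L^2$ functions of mean zero and matrices
carry the Frobenius norm. The distance to a ball is the Fraenkel asymmetry
\[
 \A(\Omega)=\inf\left\{\frac{|\Omega\mathbin\triangle D|}{|\Omega|}:
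 D\text{ is a ball},\ |D|=|\Omega|\right\}.
\]
Neither quantity changes when $\Omega$ is translated or dilated.

The proof in~\cite{W} is built on the torsion function, and obtains
rigidity from a defect identity, the strong maximum principle and a trace
argument. It also quotes two substantial results. One is the
P\'olya--Szeg\H{o} inequality for Schwarz symmetrisation, which gives
Saint-Venant's inequality. The other is the value of $\CB$ on a ball, which
is derived in~\cite{GGS} from the full Cosserat spectrum.

We need none of these tools. In place of the torsion function we use an
explicit map from $\Omega$ to the ball of equal volume, whose divergence is
at least $n$. One integration by parts against this map bounds
$\CB(\Omega)$ below by a ratio of second moments, and both rigidity and
stability are read off from that bound. The value on a ball follows by
comparing two integral identities for polynomials. In this way we prove the
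whole of~\cite[Theorem~1]{W} from first principles.

\begin{theorem}[Wheeler]\label{thm:main}
Let $n\geq2$ and let $\Omega\subset\R^n$ be a bounded connected Lipschitz
domain. Then $\CB(\Omega)=n$ if $\Omega$ is a ball, and $\CB(\Omega)>n$
otherwise. Furthermore,
\begin{align}
 \CB(\Omega)-n
 &\geq n\left[
 \left(1+\frac{\A(\Omega)}2\right)^{1+2/n}
 +\left(1-\frac{\A(\Omega)}2\right)^{1+2/n}-2\right]
 \label{eq:profile}\\
 &\geq \frac{n+2}{2n}\,\A(\Omega)^2.\label{eq:stability}
\end{align}
\end{theorem}

Much of the text below is spent on two classical facts,
Lemma~\ref{lem:map} and the value on a ball. Their proofs are included so
that no work is left to a citation.

\section*{Acknowledgements}

Prescribing a coordinate function as the divergence, and then comparing
second moments, are Wheeler's ideas, and the bound~\eqref{eq:moment} occurs
in his stability proof. What changes here is how that bound is reached and
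used. The map in Lemma~\ref{lem:map} is due to Knothe~\cite{K} and
Rosenblatt~\cite{R}. Integrating by parts against it is Gromov's method for
the isoperimetric inequality~\cite{G}; transport proofs of sharp Sobolev
and Gagliardo--Nirenberg inequalities were developed by Cordero-Erausquin,
Nazaret and Villani~\cite{CNV}. For the history of the value on a ball,
see~\cite{GGS}. A right inverse of the divergence on polynomials, with a
sharp energy estimate, is constructed for all ellipsoids
in~\cite[Chapter~10]{H}, and we claim no priority for the case of the ball
written out here.

\section{A moment--transport estimate and rigidity}

Let $B$ be the open unit ball centred at the origin. We translate and
dilate $\Omega$ so that $\int_\Omega x=0$ and $|\Omega|=|B|$, and we put
\[
 V=|B|,\qquad I(E)=\int_E|x|^2.
\]

\begin{lemma}\label{lem:map}
There is a Borel map $X:\Omega\to B$ such that each $X_i$ is locally
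Lipschitz and nondecreasing in $x_i$ when the other variables are fixed,
and
\[
 \int_\Omega|X|^2=I(B),\qquad
 \sum_{i=1}^n\partial_iX_i\geq n\quad\text{a.e. in }\Omega.
\]
\end{lemma}

\begin{proof}
We map both $\Omega$ and $B$ to the cube $Q=(0,1)^n$. For
$E\in\{\Omega,B\}$ let
$\rho_i(x_1,\dots,x_i)=\int\mathbf 1_E\,dx_{i+1}\cdots dx_n$, so that
$\rho_0=V$ and $\rho_n=\mathbf 1_E$. Wherever $\rho_{i-1}>0$, set
\[
 F^E_i(x_1,\dots,x_i)=\frac1{\rho_{i-1}(x_1,\dots,x_{i-1})}
 \int_{-\infty}^{x_i}\rho_i(x_1,\dots,x_{i-1},t)\,dt.
\]
As a function of $x_i$ this is Lipschitz, rises from $0$ to $1$, and has
derivative $\rho_i/\rho_{i-1}$ a.e. Since $E$ is open, $F^E$ is defined on
$E$ and maps it into $Q$. For Borel $h\geq0$ we have
\begin{equation}\label{eq:cube}
 \prod_{i=1}^n\partial_iF^E_i=\frac1V\quad\text{a.e. in }E,
 \qquad \int_Eh(F^E)=V\int_Qh.
\end{equation}
Indeed, the product telescopes, and in the integral we substitute
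$y_i=F_i^E$, $\rho_i\,dx_i=\rho_{i-1}\,dy_i$, for $i=n,\dots,1$ in turn.

For the ball,
$F^B_i=G_i\bigl(x_i/(1-x_1^2-\dots-x_{i-1}^2)^{1/2}\bigr)$, where
$G_i:(-1,1)\to(0,1)$ is the increasing bijection with derivative
proportional to $(1-t^2)^{(n-i)/2}$. Solving successively for
$x_1,\dots,x_n$ shows that $F^B:B\to Q$ is a smooth diffeomorphism.

Let $X=(F^B)^{-1}\circ F^\Omega$. Taking $h=|(F^B)^{-1}|^2$
in~\eqref{eq:cube}, for both sets, gives $\int_\Omega|X|^2=I(B)$. The
component $X_i$ depends only on $x_1,\dots,x_i$, and for fixed
$x_1,\dots,x_{i-1}$ it is a smooth increasing function of $F_i^\Omega$.
Differentiating $F_i^B(X)=F_i^\Omega$ gives
$\partial_iX_i=\partial_iF_i^\Omega/(\partial_iF_i^B)(X)$ a.e.
By~\eqref{eq:cube} these $n$ positive numbers have product $1$, so their
sum is at least $n$.
\end{proof}

\begin{proposition}\label{prop:moment}
Under the above normalisation,
\begin{equation}\label{eq:moment}
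 \CB(\Omega)\geq n\,\frac{I(\Omega)}{I(B)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi\in C_c^\infty(\Omega)$. On each line parallel to the
$x_i$-axis, $|\varphi|X_i$ is Lipschitz with compact support. Integration
by parts on these lines and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:parts}
 n\int_\Omega|\varphi|
 \leq\sum_{i=1}^n\int_\Omega|\varphi|\,\partial_iX_i
 =-\int_\Omega X\cdot\nabla|\varphi|
 \leq I(B)^{1/2}\,\|\nabla\varphi\|_2.
\end{equation}
The inequality between the outer terms extends to $H^1_0(\Omega)$ by
density.

Choose $j$ with $m=\int_\Omega x_j^2\geq I(\Omega)/n$, and note that
$x_j\in L^2_0(\Omega)$. If $v\in H^1_0(\Omega;\R^n)$ and $\diver v=x_j$,
then $m=\int_\Omega x_j\diver v=-\int_\Omega v_j$, so
$n^2m^2\leq I(B)\int_\Omega|\nabla v|^2$ by~\eqref{eq:parts}. Hence
$\CB(\Omega)\geq n^2m/I(B)\geq nI(\Omega)/I(B)$.
\end{proof}

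\begin{proof}[Proof of rigidity in Theorem~\ref{thm:main}]
Because $|\Omega|=|B|$,
\[
 I(\Omega)-I(B)=\int_{\Omega\mathbin\triangle B}\bigl||x|^2-1\bigr|.
\]
Thus~\eqref{eq:moment} gives $\CB(\Omega)\geq n$, and equality forces
$|\Omega\mathbin\triangle B|=0$. In that case the open sets $\Omega$ and
$B$ have the same closure. A Lipschitz domain is the interior of its
closure, so $\Omega=B$.

It remains to show that $\CB(B)\leq n$. Let $b=(1-|x|^2)/2$, and for a
polynomial $q$ put
\[
 v=b\nabla q\in H^1_0(B;\R^n),\qquad
 f=\diver v=b\Delta q-x\cdot\nabla q.
\]
The linear map $q\mapsto f$ preserves the finite-dimensional space of
mean-zero polynomials of degree at most $d$. It is injective there, since
$\int_Bfq=-\int_Bb|\nabla q|^2$. So every mean-zero polynomial $f$ comes
from a unique mean-zero polynomial $q$. As $\nabla b=-x$, the product rule
gives
\begin{align*}
 |\nabla v|^2&=b^2|D^2q|^2-x\cdot\nabla\bigl(b|\nabla q|^2\bigr),\\
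 b\nabla f&=\tfrac12\diver\bigl(b^2D^2q\bigr)
 +\tfrac12\nabla\bigl(b^2\Delta q\bigr)-b\nabla q.
\end{align*}
Integrate the first identity over $B$, and integrate the second against
$-\nabla q$. Since $b=0$ on $\partial B$, integration by parts yields
\begin{align*}
 \int_B|\nabla v|^2&=\int_Bb^2|D^2q|^2+n\int_Bb|\nabla q|^2,\\
 \int_Bf^2&=\frac12\int_Bb^2\bigl(|D^2q|^2+(\Delta q)^2\bigr)
 +\int_Bb|\nabla q|^2.
\end{align*}
For $n\geq2$, comparing terms gives $\int_B|\nabla v|^2\leq n\int_Bf^2$.
Mean-zero polynomials are dense in $L^2_0(B)$, so the linear map
$f\mapsto v$ extends to a right inverse of the divergence with the same
bound.
\end{proof}

\section{Quantitative stability}

\begin{proof}[Proof of \eqref{eq:profile} and \eqref{eq:stability}]
Put $a=\A(\Omega)/2\leq1$, $p=1+2/n$ and $D_t=\{|x|^n<t\}$. We have
$|\Omega\setminus B|=|B\setminus\Omega|\geq aV$ and
$|D_t\mathbin\triangle B|=|t-1|V$. The difference
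$|\Omega\setminus D_t|-|B\setminus D_t|$ equals $|\Omega\setminus D_t|$ for
$t\geq1$ and $|D_t\setminus\Omega|$ for $t\leq1$. In both cases, therefore,
\[
 |\Omega\setminus D_t|-|B\setminus D_t|\geq\bigl(a-|t-1|\bigr)_+V.
\]
By Fubini's theorem,
$I(E)=(p-1)\int_0^\infty t^{p-2}|E\setminus D_t|\,dt$, and in particular
$I(B)=V/p$. With $t=1+s$, the bound~\eqref{eq:moment} now gives
\[
 \frac{\CB(\Omega)-n}{n}
 \geq p(p-1)\int_{-a}^a(a-|s|)(1+s)^{p-2}\,ds
 =(1+a)^p+(1-a)^p-2,
\]
where the equality is Taylor's formula for $(1+s)^p$ at $s=\pm a$. This
is~\eqref{eq:profile}. Since $p\leq2$, Bernoulli's inequality
$(1+s)^{p-2}\geq1+(p-2)s$ shows that the integral is at least $a^2$. As
$np(p-1)a^2=\frac{n+2}{2n}\A(\Omega)^2$, we obtain~\eqref{eq:stability}.
\end{proof}

\begin{remark}[Relation to torsion]
The inequality between the outer terms of~\eqref{eq:parts} is the
variational form of Saint-Venant's inequality. That inequality is therefore
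still present in the argument, but it is proved by the single
line~\eqref{eq:parts} from Lemma~\ref{lem:map}, without the isoperimetric
inequality, the coarea formula or symmetrisation.
\end{remark}

\begin{remark}[Rough domains]
Regularity was used only to pass from $|\Omega\mathbin\triangle B|=0$ to
$\Omega=B$. If $\CB=\infty$ is allowed, then \eqref{eq:profile}
and~\eqref{eq:stability} hold for every nonempty bounded open set, and
rigidity holds for every such set that is the interior of its closure.
\end{remark}

\begin{thebibliography}{9}

\bibitem{CNV}
D.~Cordero-Erausquin, B.~Nazaret and C.~Villani,
A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg
inequalities, \emph{Adv. Math.} \textbf{182} (2004), 307--332.

\bibitem{CD}
M.~Costabel and M.~Dauge,
On the inequalities of Babu\v{s}ka--Aziz, Friedrichs and Horgan--Payne,
\emph{Arch. Ration. Mech. Anal.} \textbf{217} (2015), 873--898.

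\bibitem{GGS}
F.~Gazzola, H.-C.~Grunau and G.~Sperone,
A unified approach to the divergence equation and related functional
inequalities, arXiv:2608.25861.

\bibitem{H}
\emph{Geometric Analysis on Spaces of Harmonic Fields}, arXiv:2612.49808.

\bibitem{G}
M.~Gromov, Isoperimetric inequalities in Riemannian manifolds,
appendix to V.~D.~Milman and G.~Schechtman,
\emph{Asymptotic Theory of Finite Dimensional Normed Spaces},
Lecture Notes in Math. 1200, Springer, 1986.

\bibitem{HP}
C.~O.~Horgan and L.~E.~Payne,
On inequalities of Korn, Friedrichs and Babu\v{s}ka--Aziz,
\emph{Arch. Ration. Mech. Anal.} \textbf{82} (1983), 165--179.

\bibitem{K}
H.~Knothe, Contributions to the theory of convex bodies,
\emph{Michigan Math. J.} \textbf{4} (1957), 39--52.

\bibitem{R}
M.~Rosenblatt, Remarks on a multivariate transformation,
\emph{Ann. Math. Statist.} \textbf{23} (1952), 470--472.

\bibitem{W}
G.~Wheeler, Rigidity and stability for the Bogovski\u{\i} constant,
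arXiv:2609.13763.

\end{thebibliography}

\end{document}
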